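# A short proof of the reverse decomposition of unipotents in odd orthogonal and unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ lie in $O_{2n+1}(R)$ or $U_{2n+1}(R,\Delta)$, where $R$ is commutative and $n\ge3$. Preusser proved that the elementary matrices built from the entries of $\sigma$ are products of an explicit number of elementary conjugates of $\sigma^{\pm1}$. We give one short proof for both groups. A single double commutator yields the squares of the off-diagonal entries and certain $2\times2$ minors, and Cramer's rule recovers the entries. Every bound is matched or improved, and the bounds can be taken independent of $n$.

## 1. The theorem

### Setting

Let $R$ be a commutative ring with an involution $a\mapsto\bar a$, and let $\lambda,\mu\in R$ satisfy $\lambda\bar\lambda=1$ and $\mu=\bar\mu\lambda$. On $R\times R$ put
$$(a,r)\dotplus(a',r')=(a+a',\,r+r'-\bar a\mu a'),\qquad (a,r)\circ t=(at,\,rt\bar t).$$
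Let $\Delta$ be an *odd form parameter*: a $\circ$-stable subgroup that contains all pairs $(0,t-\lambda\bar t)$ and whose elements $(a,r)$ satisfy $\bar a\mu a+r+\lambda\bar r=0$. Let $J$ be the set of first components of elements of $\Delta$.

Let $n\ge3$, and give $R^{2n+1}$ the basis $e_{-n},\dots,e_0,\dots,e_n$. The letters $i,j,k,l$ always denote nonzero indices. A *triple* $(i,j,k)$ consists of indices no two of which are equal or opposite. Put
$$b(y,z)=\bar y_0\mu z_0+\sum_{l>0}(\bar y_lz_{-l}+\lambda\bar y_{-l}z_l),\qquad q_2(y)=\sum_{l>0}\bar y_ly_{-l},\qquad q(y)=(y_0,q_2(y)).$$
Then $b(y,z)=\lambda\overline{b(z,y)}$. The group $U=U_{2n+1}(R,\Delta)$ consists of the invertible matrices that preserve $b$ and preserve $q$ modulo $\Delta$.

Put $f_j=e_{-j}\lambda$ for $j>0$ and $f_j=e_{-j}$ for $j<0$, so that $b(f_j,y)=y_j$. If $b(u,u)=b(u,z)=0$ and $r\in R$, define the Eichler–Siegel–Dickson transformation
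$$T(u,z,r):\ y\longmapsto y+z\,b(u,y)+u\bar\lambda\bigl(r\,b(u,y)-b(z,y)\bigr),$$
and write $T(u,z)=T(u,z,0)$. The *elementary subgroup* $E\le U$ is generated by
$$T_{ij}(a)=T(f_j,e_ia)\quad(i\ne\pm j,\ a\in R),\qquad X_j(a,r)=T(f_j,e_0a,r)\quad((a,r)\in\Delta).$$
These are the generators of [1, 4]. There $X_{-k}(a,r)$ is written $T_k(a,r)$ for $k<0$ and $T_k(a,\bar\lambda r)$ for $k>0$.

The *orthogonal case* is that of the trivial involution with $\lambda=1$, $\mu=2$ and $\Delta=\{(a,-a^2):a\in R\}$. Then $U=O_{2n+1}(R)$, $J=R$, and $X_{-k}(a,-a^2)$ is the matrix $T_k(a)$ of [4].

Write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Fix $\sigma\in U$. An *elementary $\sigma$-conjugate* is a matrix ${}^\varepsilon\sigma^{\pm1}$ with $\varepsilon\in E$.

**Theorem.** *Put $m=8$ in the orthogonal case and $m=112$ in general. Put*
$$N=\min\{(2n+28)m+4,\ 58m+12\}.$$
*Let $i\ne\pm j$, $k\ne\pm l$ and $a\in J$. Each matrix below is a product of the number of elementary $\sigma$-conjugates given in the column "here".*

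| | matrix | here | [4], orthogonal | [4], unitary |
|---|---|---|---|---|
| (i) | $T_{kl}(\sigma_{ij})$ | $m$ | 8 | 160 |
| (ii) | $T_{kl}(\sigma_{i,-i})$ | $2m$ | 16 | 320 |
| (iii) | $T_{kl}(\sigma_{i0}a)$ | $3m$ | 24 | 480 |
| (iv) | $T_{kl}(\bar a\mu\sigma_{0j})$ | $3m$ | 24 | 480 |
| (v) | $T_{kl}(\sigma_{ii}-\sigma_{jj})$ | $3m$ | 24 | 480 |
| (vi) | $T_{kl}(\sigma_{ii}-\sigma_{-i,-i})$ | $6m$ | 48 | 960 |
| (vii) | $X_k(q(\sigma e_j))$ | $N$ | $64n+148$ | $1600n+5764$ |
| (viii) | $X_k((\sigma_{00}-\sigma_{jj})a,r)$ for some $r$ | $3N+9m$ | $192n+564$ | $4800n+16812$ |

In the orthogonal case $N=\min\{16n+228,\,476\}$, and in general $N=\min\{224n+3140,\,6508\}$. So our numbers never exceed those of [4]. All of them are even, and a product can be padded with factors $\sigma\sigma^{-1}$. The Theorem therefore contains both main theorems of [4] exactly as stated there. The deduction of the sandwich classification from those theorems in [4] is unaffected, and we do not repeat it.

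### Earlier work and what is new

Results of this kind began with Preusser [3], who built on the decomposition of unipotents [8]. Vavilov [10] called them *reverse decomposition of unipotents*. For the groups considered here, over arbitrary commutative rings, the best bounds I know are those of [4]. Later papers extend the same method to Petrov's groups, still with the constant 160 [5], and to subnormal subgroups [6]. Much smaller bounds hold over fields [7].

The proof of the unitary part (i) in [4] uses three different four-factor matrices that stabilise a row of $\sigma$. Each has its own chain of commutators, and one chain is then applied again to a further commutator. Parts (vii) and (viii) need another construction, carried out with large matrices, once for each group. The present proof differs as follows.

* The three stabilisers and the second round are replaced by **one double commutator** (Proposition 2) and Cramer's rule. This is the main new point.
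* One transvection $\xi$ serves for both (i) and (vii), and the commutators are evaluated by one formula, (4) below. No matrix is written out.
* The two groups are treated together. Only the constant 8 needs a separate paragraph.
* In (vii), a three-line estimate (Lemma 4) replaces an expansion into $2n+1$ summands and their cross terms.
* The constants improve. Section 5, which is not needed for the bounds of [4], removes their dependence on $n$.

Several ingredients are borrowed. The calculus of the maps $T(u,z,r)$ follows Petrov [2], and the language of norms is used, for example, in [9]. From [4] come the element $\xi$ (used there only for (vii)), the idea behind inequality (6), the argument for the constant 8, and the passage to conjugates in (ii)–(vi) and (viii). Proposition 5 is a coordinate-free version of Step 1 of part (vii) there. Everything we use is proved below. We need neither localisation nor the normality of $E$.

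## 2. Transvections and a norm

An asterisk stands for a value that does not matter. Substitution in the definition of $T$ gives
$$T(u,z,r)\,T(u,z',r')=T\bigl(u,\,z+z',\,r+r'-b(z,z')\bigr),\tag{1}$$
$${}^gT(u,z,r)=T(gu,gz,r)\qquad(g\in U),\tag{2}$$
$$T(ua,z)=T(u,z\bar a),\qquad T(u,ua)=T(u,0,\lambda a-\bar a),\qquad T(u,z)=T(z,-u\bar\lambda),\tag{3}$$
where the last identity assumes $b(z,z)=0$. By (1) and (2), **if $g\in U$ fixes $u$ and $b(y,y)=0$, then**
$$[g,T(u,y)]=T(u,gy)\,T(u,-y)=T\bigl(u,\ gy-y,\ b(gy,y)\bigr).\tag{4}$$

Note that $T_{ij}(a)y=y+e_iay_j-f_j\,\overline{a\,b(y,e_i)}$. In particular, $T_{ij}(a)$ fixes all basis vectors other than $e_j$ and $e_{-i}$.

Extend the notation by $T_{-k,k}(a)=T(f_k,e_{-k}a)$. This matrix lies in $E$, since (4) gives
$$[T(f_k,f_i),T_{ik}(a)]=T(f_k,-f_k\bar\lambda a)\qquad(i\neq\pm k).$$
If $z_k=0$, then (1) gives
$$T(f_k,z,r)=X_k\bigl(z_0,\,r+q_2(z)\bigr)\prod_{l\ne k}T_{lk}(z_l),\tag{5}$$
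where the factors with $l>0$ come first. So $T(f_k,z,r)\in E$ whenever $(z_0,r+q_2(z))\in\Delta$.

Let $\|g\|$ be the least even number of elementary $\sigma$-conjugates with product $g$, or $\infty$ if there is none. This function is subadditive, and it is invariant under inversion and under conjugation by $E$. Deleting a factor $g$ from a product of elements of $E$ therefore changes the norm by at most $\|g\|$. For $\beta,h\in E$ and $g\in U$ we have
$$\bigl\|[\beta,g][\beta,h]^{-1}\bigr\|=\bigl\|[g,\beta][h,\beta]^{-1}\bigr\|\le2\,\|gh^{-1}\|.\tag{6}$$
Indeed, with $c=gh^{-1}$ the first element equals ${}^\beta c\cdot{}^{[\beta,h]}c^{-1}$, and the second is $E$-conjugate to the inverse of the first.

For $k\ne\pm j$, the matrix $T_{kj}(1)T_{jk}(-1)T_{kj}(1)$ sends $e_j$ to $e_k$ and $f_j$ to $f_k$. It fixes the basis vectors other than $e_{\pm j},e_{\pm k}$. Since $n\ge3$, it follows from (2) that $\|T_{kl}(a)\|$ and $\|X_k(\delta)\|$ do not depend on the indices $k\ne\pm l$. Define
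$$|a|=\sup_{t\in R}\|T_{12}(at)\|.$$
By (1), (3) and the commutator expression for $T_{-k,k}$,
$$|a+a'|\le|a|+|a'|,\qquad |at|\le|a|,\qquad |\bar a|=|a|,\qquad \|T_{-k,k}(a)\|\le2|a|.$$
In particular, $|a|\le|a_1|+\dots+|a_p|$ for every $a$ in the ideal $(a_1,\dots,a_p)$.

Replacing $\sigma$ by an elementary $\sigma$-conjugate does not change the norm. **Every estimate proved for $\sigma$ therefore holds for all elementary $\sigma$-conjugates.**

## 3. Parts (i)–(vi)

### The double commutator

**Lemma 1.** *Let $(i,j,k)$ be a triple. If $g\in U$ fixes $e_k$ and $ge_j-e_j\in\langle e_i,e_{-j},e_k\rangle$, then $|g_{ij}|\le4\|g\|$.*

*Proof.* Let $t\in R$ and $z=(ge_j-e_j)t$. By (4), $h=[g,T(e_k,e_jt)]=T(e_k,z,*)$. Since $z_j=0$, the matrix $\gamma=T_{-j,i}(1)$ sends $z$ to $z+e_{-j}z_i$, and $b(e_{-j},z)=0$. Hence (1) and (2) give $[\gamma,h]=T(e_k,e_{-j}g_{ij}t)$. This element has norm at most $4\|g\|$, and $e_k$ is a unit multiple of $f_{-k}$. ∎

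Given a triple $(i,j,k)$, put
$$v=\sigma e_j,\qquad w=f_i\bar v_j-f_j\bar v_i,\qquad x=\sigma^{-1}w.$$
Then $b(w,y)=v_jy_i-v_iy_j$. So $b(x,e_l)=b(w,\sigma e_l)$ is the minor
$$M_l=\sigma_{jj}\sigma_{il}-\sigma_{ij}\sigma_{jl}.$$
In particular $b(x,e_j)=0$. Also $q(x)\in\Delta$, because $q(w)=(0,0)$. By (2), (3) and (5),
$$\xi:=T(x,e_j)=T(e_j,-x\bar\lambda)\in E,\qquad \alpha:={}^\sigma\xi=T(w,v),\qquad\|\alpha\xi^{-1}\|\le2.\tag{7}$$

**Proposition 2.** *For every triple, $|\sigma_{ij}^2|\le16$ and $|\sigma_{jj}\sigma_{ik}-\sigma_{ij}\sigma_{jk}|\le16$.*

*Proof.* Let $\beta=T_{ki}(1)$. It fixes $w$ and $e_j$, and
$$p:=\beta v-v=e_k\sigma_{ij}+f_i*,\qquad p':=\beta x-x=e_kx_i-f_i\overline{M_k}.$$
By (4),
$$A:=[\beta,\alpha]=T(w,p,*),\qquad B:=[\beta,\xi]=T(e_j,-p'\bar\lambda,*).$$
By (6) and (7), $g=AB^{-1}$ has norm at most $4$.

Both $A$ and $B$ fix $e_{-i}$ and $e_k$. Moreover, $B$ fixes $e_j$ and $A$ fixes $e_{-j}$. With the unit $\nu=\bar\lambda\,b(e_j,e_{-j})$ we get
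$$ge_j=Ae_j=e_j-p\,\sigma_{ij}+w*,\qquad g^{-1}e_{-j}=Be_{-j}=e_{-j}-p'\nu+e_j*.$$
Thus $g_{kj}=-\sigma_{ij}^2$, and $(g^{-1})_{-i,-j}$ is a unit multiple of $\overline{M_k}$. Apply Lemma 1 to $g$ with the triple $(k,j,-i)$, and to $g^{-1}$ with the triple $(-i,-j,k)$. ∎

### Entries of conjugates

Let $S$ be the set of all entries $\tau_{kl}$, with $k\ne\pm l$, of all elementary $\sigma$-conjugates $\tau$.

**Lemma 3.** *Let $i\ne\pm j$. Each of the following holds for a suitable $\theta\in S$.*

* (a) *Given $z$ with $z_{-j}=0$ and $z_0\in J$, we have $b(z,\sigma e_j)\in(\sigma_{ij},\sigma_{-i,j},\theta)$.*
* (b) *$\sigma_{-j,j}\in(\sigma_{ij},\theta)$.*
* (c) *$1-c_0\sigma_{jj}\in(\sigma_{ij},\sigma_{-i,j},\theta)$ for some $c_0\in R$.*
* (d) *$\sigma_{ii}-\sigma_{jj}\in(\sigma_{ij},\sigma_{ji},\theta)$.*

*Proof.* (a) The coordinates $z_{\pm i}$ contribute multiples of $\sigma_{\mp i,j}$, so we may assume that they vanish. Choose $r$ with $(z_0,r+q_2(z))\in\Delta$. Then $\varepsilon=T(f_{-i},z,r)$ lies in $E$ and fixes $e_j$. Take
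$$\theta=({}^\varepsilon\sigma)_{ij}=(\varepsilon\sigma e_j)_i=\sigma_{ij}+(\text{a unit})\cdot\bigl(r\sigma_{-i,j}-b(z,\sigma e_j)\bigr).$$

(b) Use the last formula with $z=f_{-j}$ and $r=0$.

(c) Choose $c_0$ so that $z=\sigma f_j-f_j\bar c_0$ has $z_{-j}=0$. We have $z_0\in J$ because $q(\sigma f_j)\in\Delta$, and $b(z,\sigma e_j)=1-c_0\sigma_{jj}$. Apply (a).

(d) Take $\theta=({}^{T_{ji}(1)}\sigma)_{ji}=\sigma_{ii}-\sigma_{jj}+\sigma_{ji}-\sigma_{ij}$. ∎

### Proof of (i) in general

Let $(i,j,k)$ be a triple and put $D=\sigma_{ii}\sigma_{jj}-\sigma_{ij}\sigma_{ji}$. Five elements of $S$ occur in Lemma 3(c) and (d). Let $\mathfrak a$ be the ideal generated by their squares.

Modulo $\mathfrak a$, the elements $1-c_0\sigma_{jj}$, $\sigma_{ii}-\sigma_{jj}$ and $\sigma_{ij}$ are nilpotent. Hence so is $1-c_0^2D$, and $D$ is invertible modulo $\mathfrak a$. Cramer's rule reads
$$D\,\sigma_{ik}=\sigma_{ii}(\sigma_{jj}\sigma_{ik}-\sigma_{ij}\sigma_{jk})+\sigma_{ij}(\sigma_{ii}\sigma_{jk}-\sigma_{ji}\sigma_{ik}).$$
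So $\sigma_{ik}$ lies in an ideal generated by five squares and two minors. Proposition 2 applies to all seven, and gives $|\sigma_{ik}|\le7\cdot16=112$. ∎

### The constant 8 in the orthogonal case

Here $T(u,ua)=1$ by (3). For a triple $(i,j,k)$ and $v=\sigma e_j$, put
$$\tau=T(f_i,f_jv_k)\,T(f_j,f_kv_i)\,T(f_k,f_iv_j)\in E.$$
Then
$$\tau y=y+f_i(v_jy_k-v_ky_j)+f_j(v_ky_i-v_iy_k)+f_k(v_iy_j-v_jy_i).$$
Thus $\tau$ fixes $f_i$ and $v$, and $\tau'=\sigma^{-1}\tau\sigma$ fixes $e_j$. For $\beta=T(f_i,e_j)=T(e_j,-f_i)$, formula (4) gives
$$[\tau,\beta]=T(f_i,f_kv_i),\qquad[\tau',\beta]=T(e_j,*,*).$$
By (6), $g=[\tau,\beta][\tau',\beta]^{-1}$ has norm at most $4$. It fixes $e_j$ and sends $e_i$ to $e_i+f_kv_i+e_j*$. By (4), $[g,T(e_j,e_it)]=T(e_j,f_kv_it)$ for every $t$. Hence $|\sigma_{ij}|\le8$. ∎

### Proof of (ii)–(vi)

We now know that $|\theta|\le m$ for all $\theta\in S$. Lemma 3(b) gives (ii). Lemma 3(d) gives (v), and (v) used twice gives (vi). Lemma 3(a) with $z=e_0a$ gives (iv).

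Finally, $(\sigma z)_j=\lambda\,\overline{b(z,\sigma^{-1}f_j)}$. So Lemma 3(a), applied to $\sigma^{-1}$ and $-j$, gives
$$|(\sigma z)_j|\le3m\qquad\text{if }z_j=0\text{ and }z_0\in J.\tag{8}$$
The case $z=e_0a$ is (iii). ∎

## 4. Parts (vii) and (viii)

In this section we take $N=(2n+28)m+4$.

**Lemma 4.** *For $\delta\in\Delta$ and $t,t'\in R$, we have $\|X_k(\delta\circ t)\|\le\|X_k(\delta\circ t')\|+3|t-t'|$.*

*Proof.* Let $\delta=(a,r)$ and $i\ne\pm k$. Then $X_i(\delta)^{-1}=T(f_i,-e_0a,\lambda\bar r)$, and (4) gives
$$[X_i(\delta)^{-1},T_{ik}(-t)]=X_k(\delta\circ t)\,T(f_k,-f_i\bar rt).$$
By (6), the product $X_k(\delta\circ t)\,T(f_k,-f_i\bar r(t-t'))\,X_k(\delta\circ t')^{-1}$ has norm at most $2|t-t'|$. Delete its last two factors. ∎

**Proposition 5.** *If $v=\sigma e_j$ and $a=c\,\sigma_{jj}$ with $c\in R$, then $\|X_k(q(v)\circ a)\|\le(2n+19)m+4$.*

*Proof.* The norm does not depend on $k$, so take a triple $(i,j,k)$ with $k<0$. We adjust the pair $\alpha,\xi$ of (7) so that both fix $f_k$, and then apply (4).

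Put $z=v-e_kv_k$ and $r=\bar v_{-k}v_k$, so that $r+q_2(z)=q_2(v)$. Define
$$\alpha'=\alpha\,T(w,-e_kv_k)=T(w,z,r),\qquad \xi'=T_{j,-k}(-M_{-k})\,\xi.$$
Both fix $f_k$, since $w_k=z_k=0$ and $\xi e_l=e_l+e_jM_l$ for $l\ne-j$. By (3) and (i), each of the two correcting factors lies in $E$ and has norm at most $2m$. Thus $\|\alpha'\xi'^{-1}\|\le4m+2$. By (6),
$$h=[\alpha',T_{ik}(c)]\,[\xi',T_{ik}(c)]^{-1}\quad\text{satisfies}\quad\|h\|\le8m+4.$$

Put $y=e_ic$ and $s=\bar\lambda(ra-b(z,y))$. Then $s\in(v_k,\bar v_{-i})$, so $|s|\le2m$. We have $\xi'y=y+e_jcM_i$ and $\alpha'y=y+za+ws$. Formula (4) gives $[\xi',T_{ik}(c)]=T_{jk}(cM_i)$ and
$$[\alpha',T_{ik}(c)]=T\bigl(f_k,\ za+ws,\ ra\bar a-\lambda s\bar a+\bar sa\bigr).$$
By (1), (3) and (5), therefore,
$$h=X_k(q(v)\circ a)\cdot\prod_{l\ne k}T_{lk}(v_la)\cdot T(f_k,ws)\cdot T(f_k,-f_ks\bar a)\cdot T_{jk}(-cM_i).\tag{9}$$

Now delete the unwanted factors.

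* The $2n-4$ factors with $l\ne\pm j,\pm k$ have norm at most $m$ each.
* The factors with $l=-j$ and $l=-k$ have norm at most $2m$ each.
* The two factors involving $s$ have norm at most $4m$ each.
* The two factors $T_{jk}$ then merge into one, with parameter $c\bigl(\sigma_{jj}(\sigma_{jj}-\sigma_{ii})+\sigma_{ij}\sigma_{ji}\bigr)$. By Lemma 3(d) its norm is at most $3m$.

These bounds add up to $(2n+11)m$, and only $X_k(q(v)\circ a)$ remains. ∎

**Proof of (vii).** By Lemma 3(c), $|1-c_0\sigma_{jj}|\le3m$. For any $t\in R$, Proposition 5 and Lemma 4 with $t'=tc_0\sigma_{jj}$ give
$$\|X_k(q(\sigma e_j)\circ t)\|\le(2n+19)m+4+9m=N.\tag{10}$$
Take $t=1$. ∎

**Proof of (viii).** Choose $\delta\in\Delta$ with first component $a$. Put $\varepsilon=X_j(\delta)$ and $\tau=\varepsilon^{-1}\sigma\varepsilon$. Then $\varepsilon e_j=e_j+z$, where $z=e_0a+e_{-j}t$ for some $t$. Also $(\varepsilon^{-1}y)_0=y_0-ay_j$ for all $y$. Computing $\tau_{0j}$ gives
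$$(\sigma_{00}-\sigma_{jj})a=\tau_{0j}-\sigma_{0j}-\sigma_{0,-j}t+a(\sigma z)_j.$$
This is the first component of
$$\eta=q(\tau e_j)\dotplus q(\sigma e_j)\circ(-1)\dotplus q(\sigma e_{-j})\circ(-t)\dotplus\delta\circ(\sigma z)_j\ \in\Delta.$$
By (1), $X_k$ is a homomorphism on $\Delta$. The first three terms contribute at most $N$ each to $\|X_k(\eta)\|$, by (10). The last contributes at most $9m$, by (8) and Lemma 4 with $t'=0$. ∎

This completes the proof of both main theorems of [4].

## 5. Removing the dependence on $n$

It remains to prove (10) with $N=58m+12$. The proof of (viii) then applies unchanged. The rank entered only through the number of factors in (9), and almost all of these can be cancelled at once.

Choose an even number of positive indices different from $\pm i,\pm j,\pm k$, leaving out at most one such index. Call this set $L$, and let $W_\pm=\langle e_{\pm l}:l\in L\rangle$. Split $L$ into pairs $(l,l')$ and put
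$$\gamma=\prod T_{ll'}(1)\,T_{l'l}(-1).$$
On $W_+$ and on $W_-$, the matrix $\gamma$ consists of $2\times2$ blocks of trace $1$ and determinant $1$. So $\gamma+\gamma^{-1}=1$ there. It fixes all other basis vectors.

Let $z_\pm$ be the components of $va$ in $W_\pm$. By (1), we can rewrite (9) as $h=h_0\pi$, where $\pi=T(f_k,z_+)T(f_k,z_-)$ and $h_0$ is the product of the remaining factors. The element $h_0$ commutes with $\pi$ and with $\gamma$. Hence
$${}^\gamma h\cdot h^{-1}\cdot{}^{\gamma^{-1}}h=h_0\cdot\bigl({}^\gamma\pi\cdot\pi^{-1}\cdot{}^{\gamma^{-1}}\pi\bigr).$$

In the bracket, move the three factors belonging to $W_+$ to the left. They cancel because $\gamma-1+\gamma^{-1}=0$, and so do the three belonging to $W_-$. By (1) and (3), the moves create commutators
$$[T(f_k,y_+),T(f_k,y_-)]^{\pm1}=T\bigl(f_k,\mp f_k\bar\lambda\,b(y_+,y_-)\bigr),\qquad y_\pm\in W_\pm,$$
which commute with every $T(f_k,*,*)$. Each $b(y_+,y_-)$ that occurs is a linear combination of the $v_{-l}$ with $l\in L$. So the bracket equals $T_{-k,k}(b(u,v))$ for some $u\in W_+$. By Lemma 3(a), its norm is at most $6m$. Therefore
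$$\|h_0\|\le3(8m+4)+6m=30m+12.$$

At most four factors of $h_0$ have $l\ne\pm j,\pm k$. So the deletions in Proposition 5, made in $h_0$, cost at most $19m$. Lemma 4 adds $9m$ as before. The total is $58m+12$, and the Theorem is proved. ∎
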